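\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Evolutionarily Stable Patterns Beyond Fitness Maximization:\\ Examples and Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The \emph{pattern} of a matrix game lists the supports of its evolutionarily stable strategies. We ask whether every pattern also arises from a symmetric payoff matrix, where stability amounts to local maximization of mean fitness. The answer is no. We exhibit a family of three-element supports that coexist in some game but in no game with a symmetric matrix, and we show that supports of size two never suffice. The failure is typical. There are $2^{\Theta(n^3)}$ patterns on $n$ strategies, and for large $n$ symmetric matrices attain a share of at most $2^{-0.028n^3}$ of them. The same holds for maximal patterns.
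\end{abstract}

\section{Introduction}

A population under selection can often settle in several different states, each using its own set of strategies. Two classical models account for this. In the first, selection climbs a fixed fitness landscape, as it does at a single genetic locus with constant viabilities \citep{Kingman}. In the second, individuals play a matrix game, and there need not be any landscape to climb \citep{MSP}. The first model is the special case of the second in which the payoff matrix is symmetric. Such games are called \emph{partnership games}.

Which sets of strategies can be stable in one and the same system? \citet{VC1} and \citet{CV2} posed this classification problem for general games. They called the list of supports of a game's evolutionarily stable strategies (ESSs) its \emph{pattern}. \citet{VCgen} took up the genetic case in the same year. Many of the known constructions use symmetric matrices, and to our knowledge it has remained open whether the two problems have the same answer. Is every pattern the pattern of a partnership game?

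We show that it is not, and we determine the support size at which the two models separate. If supports of size at most two can coexist at all, then they form the pattern of a partnership game. But an explicit family of supports of size three coexists in a general game and in no partnership game, whatever further strategies and further ESSs we allow (Theorem \ref{thm:threshold}). So an observer who records only which strategies are present in each stable population, and sees neither frequencies nor payoffs, can sometimes reject the partnership model.

We also show that the separation is the rule in large games. As the number of strategies grows, partnership games account for a vanishing share of all patterns (Theorem \ref{thm:count}).

\subsection{Testing One Payoff Twice}

To see where the difference comes from, consider two strategies $i$ and $j$ and two background strategies $a$ and $b$. In a general game, the payoff of $i$ against $j$ and the payoff of $j$ against $i$ are separate numbers. We can let the first decide whether $i$ and $j$ coexist with $a$, and let the second decide whether they coexist with $b$. With many pairs $(i,j)$, we can choose freely, pair by pair, which of the two backgrounds supports coexistence.

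In a partnership game the two payoffs are one number, and both backgrounds test it. We arrange that in each background, coexistence holds exactly when this number exceeds a threshold. Passing one test and failing the other then reveals which threshold is higher. The thresholds are built from quantities attached to $i$ alone and to $j$ alone, so on a large block of pairs their difference is a matrix of rank at most four. Such a matrix cannot have an arbitrary pattern of signs.

The difficulty is that a set can fail to be a support for many reasons, including invasion by some unrelated strategy. We therefore never use the mere absence of a support. We certify each failed test by the \emph{presence} of two other supports, and we prove that their presence pins down the reason for the failure.

\subsection{A Comparison of the Two Models by Counting}

A symmetric matrix has about $n^2/2$ free entries. Its pattern is determined by the signs of about $2^n$ polynomials in those entries. It follows that each entry contributes at most about $n$ bits to the pattern, so partnership games have at most $2^{n^3/2+O(n^2)}$ patterns.

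A general matrix has twice as many entries. This helps only if nearly all of them can be read from the pattern to more than $n/2$ bits. We build games in which each row of the matrix is tested against about $3^{n/3}$ resident populations, and each test decides whether one additional strategy joins the residents. The pattern then records about $(\log_2 3)n/3\approx0.528n$ bits per entry. The comparison comes down to the inequality $3^{1/3}>2^{1/2}$.

\section{Environment and Patterns of Stability}

We first fix definitions and recall three standard facts. We then describe the device used in both of our constructions. All proofs are in the Appendix.

\subsection{Primitives}

A \emph{game} is a real matrix $A$ whose rows and columns are indexed by a finite set $N$ of pure strategies. It is a \emph{partnership game} if $A=A^\top$. For $E\subseteq N$, let $\Delta(E)$ be the set of probability vectors supported in $E$. A mixed strategy $x$ is a \emph{Nash strategy} if $(Ax)_v\le x\cdot Ax$ for all $v\in N$.

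\begin{defn}
A Nash strategy $x$ is an \emph{evolutionarily stable strategy} if $x\cdot Ay>y\cdot Ay$ for every $y\in\Delta(N)\setminus\{x\}$ with $y\cdot Ax=x\cdot Ax$.
\end{defn}

In a partnership game, the ESSs are the strict local maximizers of mean fitness $x\cdot Ax$ on $\Delta(N)$ \citep{HS}.

\subsection{Patterns and Compatibility}

\begin{defn}
The \emph{pattern} $\cP(A)$ is the family of supports of the ESSs of $A$. A family $\cF$ of subsets of $N$ is \emph{compatible} if $\cF\subseteq\cP(A)$ for some game $A$ on $N$. It is \emph{partnership-compatible} if $A$ can be chosen symmetric. A pattern is \emph{maximal} if it is not properly contained in the pattern of another game on $N$.
\end{defn}

The following facts go back to \citet{Haigh}, \citet{BC}, and \citet{VC1}.

\begin{lem}\label{lem:basic}
Let $A$ be any game.
\begin{enumerate}
\item Let $x$ be a Nash strategy with support $S$ and set of pure best replies $E$. Then $x$ is an ESS if and only if $z\cdot Az<0$ for every nonzero $z$ that sums to zero, is supported in $E$, and is nonnegative outside $S$.
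\item No member of $\cP(A)$ properly contains another.
\item $\cP(A)$ does not contain all three two-element subsets of a three-element set.
\end{enumerate}
\end{lem}

\subsection{Stable Sets and Controllers}

In constructions it is convenient to use costs in place of payoffs and to leave population size unnormalized. Write $B_S$ for the principal submatrix of $B$ on $S$.

\begin{defn}
A nonempty set $S$ is \emph{stable for} $(B,q)$, with \emph{solution} $y$, if $B_S+B_S^\top$ is positive definite, $y\ge0$ has support $S$, and
\[
(By)_v=q_v\quad\text{for }v\in S,\qquad (By)_v>q_v\quad\text{for }v\notin S.
\]
\end{defn}

We will want to use one matrix $B$ with several right-hand sides $q$. To do so within a single game, we add a set $U$ of \emph{controllers}. These are strategies whose payoffs do not depend on the other strategies. The controllers that are present select the right-hand side.

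\begin{lem}\label{lem:control}
Let $G$, $H$, $B$ be matrices indexed by $U\times U$, $V\times U$, $V\times V$, where $U$ and $V$ are disjoint. Suppose $T\subseteq U$ is stable for $(G,\one)$ with solution $z$, and $S\subseteq V$ is stable for $(B,\one-Hz)$. Then for all large $M$, the set $T\cup S$ belongs to the pattern of
\[
A=-\begin{pmatrix}G&0\\ H&MB\end{pmatrix}.
\]
\end{lem}

\subsection{Discussion}

Failing to be partnership-compatible is stronger than failing to be the pattern of a partnership game, since it allows the partnership game to have additional ESSs. It also rules out adding strategies, because an ESS remains an ESS when unused strategies are deleted.

We impose no genericity assumption on partnership games. Our impossibility results cover ESSs with unused best replies. The ESSs that we construct have no unused best replies, and their supports survive small perturbations of the payoffs.

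\section{Asymmetric Payoffs and New Patterns}

This section shows that the two models separate at supports of size three. We begin with the games and then explain why partnership games cannot imitate them.

\subsection{A Game for Every Sign Matrix}

Let $I$ and $J$ be disjoint sets of $m$ strategies each. Give every $i\in I$ a twin $i'$ and every $j\in J$ a twin $j'$, and add two strategies $a$ and $b$. There are $4m+2$ strategies in all. For a sign matrix $\sigma\in\{\pm1\}^{I\times J}$, let $\cF(\sigma)$ consist of the following triples:
\[
\begin{array}{lll}
\{a,i,i'\} & \text{and }\{b,j,j'\} & \text{for all }i\in I,\ j\in J,\\[2pt]
\{a,i,j\} & \text{and }\{b,i,j'\} & \text{whenever }\sigma_{ij}=+1,\\[2pt]
\{a,i',j\} & \text{and }\{b,i,j\} & \text{whenever }\sigma_{ij}=-1.
\end{array}
\]
Thus $i$ and $j$ coexist in the background named by $\sigma_{ij}$. In the other background, one of them is replaced by its twin.

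\begin{example}\label{ex:game}
The family $\cF(\sigma)$ is compatible for every $\sigma$. Let $V$ consist of all strategies other than $a$ and $b$. Call $I$ with its twins one \emph{side} of $V$, and $J$ with its twins the other. For each pair $(i,j)$, let the principal submatrix of $B$ on $(i,i',j,j')$ be
\[
\begin{pmatrix}1&0&0&1\\ -\frac32&1&3&0\\ 1&1&1&0\\ 0&0&-\frac32&1\end{pmatrix}
\ \text{ if }\sigma_{ij}=+1,
\qquad
\begin{pmatrix}1&0&1&1\\ -\frac32&1&0&0\\ 0&1&1&0\\ 3&0&-\frac32&1\end{pmatrix}
\ \text{ if }\sigma_{ij}=-1.
\]
Every remaining entry of $B$ joins two strategies on the same side that are not twins. Set these entries to $3$. Let $q^a$ equal $(4,3,8,-8)$ on each $(i,i',j,j')$, and let $q^b$ equal $(8,-8,4,3)$.

We claim that the following sets are stable for $(B,q^a)$. The table shows the coordinates $(i,i',j,j')$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\sigma_{ij}$ & Set & Solution $y$ & $By$\\ \hline\hline
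$+1$ & $\{i,i'\}$ & $(4,9,0,0)$ & $(4,3,13,0)$\\ \hline
$-1$ & $\{i,i'\}$ & $(4,9,0,0)$ & $(4,3,9,12)$\\ \hline
$+1$ & $\{i,j\}$ & $(4,0,4,0)$ & $(4,6,8,-6)$\\ \hline
$-1$ & $\{i',j\}$ & $(0,3,5,0)$ & $(5,3,8,-7.5)$\\ \hline
\end{tabular}
\end{center}
On these coordinates, $By$ equals $q^a$ on the set and exceeds it elsewhere. Any other strategy $v$ on the side of $I$ has $(By)_v\ge3(y_i+y_{i'})\ge9>q^a_v$. For the set $\{i,i'\}$, the first two rows of the table cover the whole side of $J$. For the other two sets, any other strategy $v$ on the side of $J$ has $(By)_v\ge3y_j\ge12>q^a_v$. Each relevant $2\times2$ submatrix has unit diagonal and off-diagonal entries summing to $-\frac32$ or $1$, so its symmetric part is positive definite. This proves the claim.

Exchanging the sides exchanges the two displayed matrices, and it exchanges $q^a$ with $q^b$. So the stable sets for $(B,q^b)$ include $\{j,j'\}$, the set $\{i,j\}$ when $\sigma_{ij}=-1$, and the set $\{i,j'\}$ when $\sigma_{ij}=+1$.

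Finally, take $U=\{a,b\}$ and $G=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Both $\{a\}$ and $\{b\}$ are stable for $(G,\one)$, with unit vectors as solutions. Let the columns of $H$ be $\one-q^a$ and $\one-q^b$. Lemma \ref{lem:control} gives a game whose pattern contains $\cF(\sigma)$.
\end{example}

\subsection{Thresholds in Partnership Games}

Fix a game $A$ and a strategy $a$. For $v,w\ne a$, define
\begin{equation}\label{eq:gC}
g^a_v:=A_{va}-A_{aa},\qquad C^a_{vw}:=A_{va}+A_{aw}-A_{aa}-A_{vw}.
\end{equation}
Here $g^a_v$ is the growth rate of $v$ in a population of $a$, and $C^a_{vw}$ measures how much $w$ reduces that rate. If $z=\sum_{w\ne a}y_w(e_w-e_a)$ and $x=e_a+z$, then
\begin{equation}\label{eq:coords}
(Ax)_v-(Ax)_a=g^a_v-(C^ay)_v,\qquad z\cdot Az=-\,y\cdot C^ay.
\end{equation}
For a strategy $v$ with $C^a_{vv}>0$, let
\[
h^a_v:=\frac{g^a_v}{\sqrt{C^a_{vv}}},\qquad
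\kappa^a_v:=\begin{cases}C^a_{vv}/g^a_v&\text{if }g^a_v>0,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:test}
Let $A$ be a partnership game, and let $a,i,j$ be distinct strategies with $C^a_{ii},C^a_{jj}>0$. Write $\{i,j\}=\{\ell,f\}$ in any way such that $h^a_\ell\ge h^a_f$.
\begin{enumerate}
\item If $\{a,i,j\}\in\cP(A)$, then $C^a_{ij}<\kappa^a_\ell\, g^a_f$.
\item If $\{a,i,t\},\{a,j,t\}\in\cP(A)$ for some fourth strategy $t$, then $C^a_{ij}\ge\kappa^a_\ell\, g^a_f$.
\end{enumerate}
\end{prop}

The second part is the certificate described in the Introduction. Its conclusion does not mention $t$, so the payoffs involving the twins give a partnership game no way around it. The threshold is the same in both parts, and it is a number attached to $\ell$ times a number attached to $f$.

\subsection{Necessity of Asymmetry for Supports of Size Three}

A \emph{Hadamard matrix} is a square sign matrix with orthogonal rows. We can now state our first result.

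\begin{thm}\label{thm:threshold}
The two models agree on supports of size at most two and differ on supports of size three.
\begin{enumerate}
\item Every nonempty compatible family of sets of size at most two is the pattern of a partnership game.
\item If $\sigma$ is a Hadamard matrix of order $m>256$, then the family of triples $\cF(\sigma)$ is compatible but not partnership-compatible.
\end{enumerate}
\end{thm}

Part 1 follows quickly from the work of \citet{VC1} and \citet{CV2}. We include it to show that part 2 is sharp. For part 2, we pass to a quarter of the rows and a quarter of the columns, chosen so that in each background the strategy $\ell$ of Proposition \ref{prop:test} always comes from the same side. On this block, a partnership game would supply a matrix of rank at most four with the signs of $\sigma$. A theorem of \citet{Forster} shows that the rank must be at least $\sqrt m/4$.

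Since $263$ is a prime congruent to $3$ modulo $4$, the construction of \citet{Paley} gives a Hadamard matrix of order $264$. Example \ref{ex:game} then gives a game with $1058$ strategies whose pattern is not contained in the pattern of any partnership game.

\section{Rarity of Partnership Patterns}

We next ask how common such patterns are. Among games on $\{1,\dots,n\}$, let $P(n)$ be the number of patterns, $P^{\max}(n)$ the number of maximal patterns, and $P^{\mathrm{sym}}(n)$ the number of patterns of partnership games.

\subsection{Recording Payoffs in a Pattern: Some Intuition}

Arrange most of the strategies in triples, with strong competition inside each triple and very weak interaction between triples. Choosing one strategy from each triple gives about $3^{n/3}$ stable populations. With $O(\sqrt n)$ controllers, we can switch off a small group of triples and make any one strategy $j$ in that group almost neutral.

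The weak interactions now matter. Let $w^j$ be the vector of weak interactions in row $j$. Against a resident population $y$, strategy $j$ stays out if $w^j\cdot y$ exceeds a threshold set by the controllers. Otherwise it joins the residents at a low frequency. Each outcome produces an ESS, and the two possible supports are nested, so no pattern contains both. The pattern therefore records on which side of each of exponentially many hyperplanes the vector $w^j$ lies. Because the matrix need not be symmetric, we can choose these vectors independently for different rows.

\subsection{Results}

\begin{thm}\label{thm:count}
The numbers of patterns satisfy the following bounds.
\begin{enumerate}
\item $\log_2P^{\mathrm{sym}}(n)\le\frac12\,n(n+1)(n+7)$.
\item $\log_2P^{\max}(n)\ge\frac{\log_23}{3}\,n^3-O(n^{5/2})$.
\item $\log_2P(n)=O(n^3)$.
\end{enumerate}
\end{thm}

Parts 2 and 3 show that both $P(n)$ and $P^{\max}(n)$ are $2^{\Theta(n^3)}$. Since $(\log_23)/3>0.5283$, parts 1 and 2 give, for all large $n$,
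\[
\frac{P^{\mathrm{sym}}(n)}{P(n)}\le\frac{P^{\mathrm{sym}}(n)}{P^{\max}(n)}\le2^{-0.028n^3}.
\]
A maximal pattern that is partnership-compatible must itself be the pattern of a partnership game. So almost no maximal pattern is even partnership-compatible. A classification that searches only over symmetric matrices will miss nearly all maximal patterns of large games.

\section{Related Literature}

The study of patterns begins with \citet{VC1,VCgen} and \citet{CV2}, and it is surveyed by \citet{BBS}. That literature proves exclusion rules such as those in Lemma \ref{lem:basic} and constructs games with prescribed patterns. Our proof of the first part of Theorem \ref{thm:threshold} combines its triangle exclusion rule with the construction of \citet{CV2}, in which the supports are the maximal cliques of a graph. \citet{HP} study exclusion and multiplicity for Lotka--Volterra systems. We differ from this work in giving a restriction that holds for symmetric matrices and fails for general ones.

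A related line of research asks how many ESSs one game can have \citep{BCV,BSU}. We count patterns instead, and we do not improve the known bounds on the number of ESSs. For our resident populations we need only the $3^{n/3}$ transversals of disjoint triples, familiar from \citet{MM}.

Our tools come from the study of sign patterns. Counting combinatorial objects through the signs of polynomials follows \citet{Warren} and \citet{AFR}. The rank bound behind Theorem \ref{thm:threshold} is due to \citet{Forster}. The lower bound in Theorem \ref{thm:count} borrows the idea of \citet{Zuev} of counting threshold functions through the intersections of a hyperplane arrangement. We obtain enough distinct intersections by using thresholds that are linearly independent over the rationals.

\section{Concluding Discussion}

We have shown that general matrix games attain patterns of ESSs that partnership games cannot. The difference appears at supports of size three, and in large games it affects almost every pattern.

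Our results leave some questions open. We have not tried to minimize the number of strategies, and the smallest separating game may well be much smaller than ours. Theorem \ref{thm:threshold} concerns a family of triples inside a pattern, and we do not claim that the game of Example \ref{ex:game} has no other ESSs. Finally, Theorem \ref{thm:count} gives the order of $\log P(n)$ but not its leading constant.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs of Results from the Main Text}

We use two published results.

\medskip
\noindent\textbf{Forster's bound} \citep{Forster}. If $\sigma$ is a $k\times k$ sign matrix and $D$ is a real matrix with $\sigma_{ij}D_{ij}>0$ for all $i,j$, then $\operatorname{rank}D\ge k/\|\sigma\|$, where $\|\cdot\|$ is the spectral norm.

\medskip
\noindent\textbf{Warren's bound} (\citealp{Warren}; see \citealp{Alon} for this form). Take $L$ real polynomials of degree at most $\delta$ in $p\le L$ variables. As the variables range over $\R^p$, the vector of their signs takes at most $(8e\delta L/p)^p$ values in $\{-,0,+\}^L$.

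\subsection{Proof of Lemma \ref{lem:basic}}

\begin{proof}
\emph{Part 1.} The best replies to $x$ are the points $y\in\Delta(E)$. For these, $z=y-x$ satisfies $z\cdot Ax=0$, so $x\cdot Ay-y\cdot Ay=-z\cdot Az$. The positive multiples of these nonzero vectors $z$ are exactly the vectors in the statement.

\emph{Part 2.} Suppose $x\ne y$ are ESSs and the support of $y$ lies in that of $x$. Then $y$ is a best reply to $x$, so $x\cdot Ay>y\cdot Ay$. Thus $y$ is not a Nash strategy, a contradiction.

\emph{Part 3.} Adding a constant to a column does not change the ESSs, so assume $A$ has zero diagonal. Suppose all three pairs in $\{1,2,3\}$ are supports. For the ESS $x$ on $\{1,2\}$ we have $A_{12}x_2=A_{21}x_1$, and $A_{12}+A_{21}>0$ by part 1. So $A_{12}$ and $A_{21}$ are positive, and likewise so are the other four off-diagonal entries. Now $(Ax)_3\le(Ax)_2$ reads $A_{31}x_1+A_{32}x_2\le A_{21}x_1$, whence $A_{31}<A_{21}$. The ESS on $\{1,3\}$ gives $A_{21}<A_{31}$ in the same way, a contradiction.
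\end{proof}

\subsection{Proof of Lemma \ref{lem:control}}

\begin{proof}
Let $y$ be the solution for $S$, and let $x=(z,y/M)$. Then $-Ax=(Gz,\,Hz+By)$. This vector equals $1$ on $T\cup S$ and exceeds $1$ elsewhere. So $x$, scaled to sum to one, is a Nash strategy whose support and set of pure best replies are both $T\cup S$.

The symmetric part of $-A_{T\cup S}$ has diagonal blocks $(G_T+G_T^\top)/2$ and $M(B_S+B_S^\top)/2$. Both are positive definite, and the off-diagonal blocks do not depend on $M$. Taking a Schur complement shows that the whole matrix is positive definite for large $M$. Now apply part 1 of Lemma \ref{lem:basic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

\begin{proof}
We drop the superscript $a$. The matrix $C$ is symmetric. By \eqref{eq:coords} and Lemma \ref{lem:basic}, an ESS with support $\{a\}\cup R$, where $a\notin R$, makes $C_R$ positive definite. It also gives a vector $y\ge0$ with support $R$ such that $Cy\ge g$, with equality on $R$. On the strategies involved, rescale coordinate $v$ of $y$ by $\sqrt{C_{vv}}$. Then $C$ acquires unit diagonal and $g$ becomes $h$. Let $\rho=C_{ij}/\sqrt{C_{ii}C_{jj}}$. When $h_\ell>0$, the inequality $C_{ij}<\kappa_\ell g_f$ is equivalent to $\rho<h_f/h_\ell$.

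\emph{Part 1.} We have $|\rho|<1$, $h_\ell=y_\ell+\rho y_f$, and $h_f=\rho y_\ell+y_f$, with $y_\ell,y_f>0$. So $h_\ell+h_f>0$, which gives $h_\ell>0$. Also $h_f-\rho h_\ell=(1-\rho^2)y_f>0$, as required.

\emph{Part 2.} Let $\rho_i$ and $\rho_j$ be the rescaled values of $C_{it}$ and $C_{jt}$. Both lie in $(-1,1)$, so we may write $\rho_i=\cos\alpha_i$ and $\rho_j=\cos\alpha_j$ with $\alpha_i,\alpha_j\in(0,\pi)$. The two ESSs give positive numbers $y_i,y_t,z_j,z_t$ with
\begin{align}
h_i&=y_i+\rho_iy_t, & h_t&=\rho_iy_i+y_t, & h_j&\le\rho y_i+\rho_jy_t,\label{eq:first}\\
h_j&=z_j+\rho_jz_t, & h_t&=\rho_jz_j+z_t, & h_i&\le\rho z_j+\rho_iz_t.\label{eq:second}
\end{align}
Computing $h_j-\rho_jh_t$ and $h_i-\rho_ih_t$ from both lines, we get
\[
(1-\rho_j^2)z_j\le(\rho-\rho_i\rho_j)y_i,\qquad (1-\rho_i^2)y_i\le(\rho-\rho_i\rho_j)z_j.
\]
Hence $\rho>\rho_i\rho_j$. Multiplying the two inequalities and taking square roots gives
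\begin{equation}\label{eq:angle}
\rho\ge\rho_i\rho_j+\sin\alpha_i\sin\alpha_j=\cos(\alpha_j-\alpha_i)>-1.
\end{equation}

Suppose first that $h_\ell\le0$. Then $h_i,h_j\le0$, so the first equations in \eqref{eq:first} and \eqref{eq:second} give $\rho_i,\rho_j<0$. Hence $\rho>\rho_i\rho_j>0$, and $C_{ij}>0=\kappa_\ell g_f$.

Now let $h_\ell>0$, and suppose for contradiction that $\rho<h_f/h_\ell$. By \eqref{eq:angle}, we have $-1<\rho<h_f/h_\ell\le1$. So $h_f-\rho h_\ell>0$. Also $|\rho h_f|<h_\ell$, so $h_\ell-\rho h_f>0$. On the other hand, \eqref{eq:first} and \eqref{eq:second} give
\[
h_j-\rho h_i\le(\rho_j-\rho\rho_i)y_t,\qquad h_i-\rho h_j\le(\rho_i-\rho\rho_j)z_t.
\]
Therefore $\rho_j>\rho\rho_i$ and $\rho_i>\rho\rho_j$. These conclusions are symmetric in $i$ and $j$, so assume $\rho_i\ge\rho_j$, that is, $\alpha_i\le\alpha_j$. If $\rho_i<0$, then $\rho<1$ gives $\rho\rho_i>\rho_i\ge\rho_j$. If $\rho_i\ge0$, then \eqref{eq:angle} gives
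\[
\rho\rho_i\ge\cos(\alpha_j-\alpha_i)\cos\alpha_i=\cos\alpha_j+\sin(\alpha_j-\alpha_i)\sin\alpha_i\ge\rho_j.
\]
Both cases contradict $\rho_j>\rho\rho_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

\begin{proof}
\emph{Part 1.} Let $\cF$ be such a family. By Lemma \ref{lem:basic}, its pairs form a triangle-free graph, and none of its singletons lies in one of its pairs. Call a strategy \emph{used} if it belongs to a member of $\cF$. For distinct used $v,w$, set $A_{vv}=0$, and set $A_{vw}=1$ if $\{v,w\}\in\cF$ and $A_{vw}=-1$ otherwise. Set an entry to $-2$ if exactly one of its indices is unused, and to $-3$ if both are. This matrix is symmetric, and the unused strategies are strictly dominated.

Each singleton in $\cF$ is its own unique best reply, hence an ESS. For $\{v,w\}\in\cF$, the equal mixture earns $\frac12$ against itself, and every other pure strategy earns at most $0$ against it because there are no triangles. Since $(e_v-e_w)\cdot A(e_v-e_w)=-2$, this mixture is an ESS.

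Conversely, a support contains only used strategies. Any two of its elements $v,w$ form a pair in $\cF$, since otherwise $(e_v-e_w)\cdot A(e_v-e_w)=2$. So a support is a pair in $\cF$ or a singleton. A used strategy $v$ with $\{v\}\notin\cF$ lies in a pair of $\cF$ and is not a Nash strategy. Hence $\cP(A)=\cF$.

\emph{Part 2.} Example \ref{ex:game} shows that $\cF(\sigma)$ is compatible. Suppose $\cF(\sigma)\subseteq\cP(A)$ with $A$ symmetric. Every $v\in I\cup J$ lies in a support together with $a$ and in a support together with $b$. So $C^a_{vv}>0$ and $C^b_{vv}>0$, and $h^a_v$ and $h^b_v$ are defined.

Given two lists of $2k$ real numbers, we can choose $k$ from each so that all those chosen from one list are at most all those chosen from the other. To see this, compare the $k$-th smallest numbers of the two lists. Take the lower half of the list where this number is weakly smaller, and the upper half of the other list.

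The order $m$ of a Hadamard matrix with $m>2$ is divisible by four. Apply the observation to the values of $h^a$ on $I$ and $J$, and then to the values of $h^b$ on the chosen halves. We obtain $I_0\subseteq I$ and $J_0\subseteq J$ of size $m/4$ with the following property. For each $c\in\{a,b\}$, either $h^c_i\ge h^c_j$ throughout $I_0\times J_0$, or $h^c_i\le h^c_j$ throughout $I_0\times J_0$. Define a matrix $\Theta^c$ on $I_0\times J_0$ by $\Theta^c_{ij}=\kappa^c_ig^c_j$ in the first case and $\Theta^c_{ij}=g^c_i\kappa^c_j$ in the second. It has rank at most one.

If $\sigma_{ij}=+1$, then $\{a,i,j\}$, $\{b,i,j'\}$ and $\{b,j,j'\}$ are supports. Proposition \ref{prop:test}, with $t=j'$, gives $C^a_{ij}<\Theta^a_{ij}$ and $C^b_{ij}\ge\Theta^b_{ij}$. If $\sigma_{ij}=-1$, then $\{b,i,j\}$, $\{a,i,i'\}$ and $\{a,i',j\}$ are supports. Taking $t=i'$ gives $C^b_{ij}<\Theta^b_{ij}$ and $C^a_{ij}\ge\Theta^a_{ij}$. So
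\[
D_{ij}:=\Theta^a_{ij}-\Theta^b_{ij}-(C^a_{ij}-C^b_{ij})
\]
satisfies $\sigma_{ij}D_{ij}>0$ on $I_0\times J_0$. By \eqref{eq:gC}, the entry $A_{ij}$ cancels in
\[
C^a_{ij}-C^b_{ij}=(A_{ia}-A_{ib})+(A_{aj}-A_{bj}-A_{aa}+A_{bb}).
\]
This is a function of $i$ plus a function of $j$, so $\operatorname{rank}D\le4$.

Since $\|\sigma\|=\sqrt m$, the restriction of $\sigma$ to $I_0\times J_0$ has norm at most $\sqrt m$. Forster's bound gives $\operatorname{rank}D\ge(m/4)/\sqrt m=\sqrt m/4>4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}, Parts 1 and 3}

Call a nonempty set $T$ \emph{internally stable} if the game $A_T$ has an ESS with full support. Let $a=\min T$ and $R=T\setminus\{a\}$. By \eqref{eq:coords} and Lemma \ref{lem:basic}, internal stability means two things. First, the symmetric part of $C^a_R$ is positive definite, which implies $\det C^a_R>0$. Second, the vector
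\[
x^T:=e_a+\sum_{w\in R}y_w(e_w-e_a),\qquad y=(C^a_R)^{-1}g^a_R,
\]
is positive on $T$. In that case $x^T$ is the only point of $\Delta(T)$ that equalizes payoffs on $T$. We take empty determinants to be $1$.

Attach to $T$ the following polynomials in the entries of $A$:
\begin{itemize}
\item the leading principal minors of $C^a_R+(C^a_R)^\top$;
\item $\det(C^a_R)\,x^T_v$ for $v\in T$;
\item $\det(C^a_R)\,\big((Ax^T)_v-(Ax^T)_a\big)$ for $v\notin T$.
\end{itemize}
By Cramer's rule, these are fewer than $2n$ polynomials of degree at most $n$. Their signs determine whether $T$ is internally stable. If it is, they also determine the sign of $(Ax^T)_v-x^T\cdot Ax^T$ for every $v$.

\begin{lem}\label{lem:far}
Let $A$ be symmetric, let $E$ be nonempty, and let $x\in\Delta(E)$. Among the maximizers of $y\cdot Ay$ on $\Delta(E)$, let $p$ be one farthest from $x$ in Euclidean distance, and let $T$ be its support. Then $T$ is internally stable, $p=x^T$, and $(Ap)_v\le p\cdot Ap$ for all $v\in E$.
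\end{lem}

\begin{proof}
The first-order conditions give $(Ap)_v\le p\cdot Ap$ on $E$, with equality on $T$. Let $z\ne0$ sum to zero and be supported in $T$. For small $t>0$, the points $p\pm tz$ lie in $\Delta(E)$ and have value $p\cdot Ap+t^2z\cdot Az$. If $z\cdot Az\ge0$, both are maximizers, and one of them is farther from $x$ than $p$ is. So $z\cdot Az<0$, and the claim follows from Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of part 1]
Let $A$ be symmetric. A support $S$ must be internally stable, with $x^S$ a Nash strategy. Suppose this holds, and let $E$ be the set of pure best replies to $x^S$. We claim that $x^S$ fails to be an ESS if and only if some internally stable $T\subseteq E$ with $T\ne S$ satisfies $(Ax^T)_v\le x^T\cdot Ax^T$ for all $v\in E$.

If $T$ exists, then $x^T\ne x^S$ is a best reply to $x^S$ with $x^S\cdot Ax^T\le x^T\cdot Ax^T$, so $x^S$ is not an ESS. Conversely, if $x^S$ is not an ESS, then some $y\in\Delta(E)\setminus\{x^S\}$ has
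\[
y\cdot Ay\ge x^S\cdot Ay=y\cdot Ax^S=x^S\cdot Ax^S.
\]
So mean fitness has a maximizer on $\Delta(E)$ other than $x^S$. Lemma \ref{lem:far}, with $x=x^S$, supplies $T$.

Thus $\cP(A)$ is determined by the signs of at most $L=2n2^n$ polynomials of degree at most $n$ in $p=n(n+1)/2$ variables. Since $8enL/p<32e\,2^n<2^{n+7}$, Warren's bound gives $P^{\mathrm{sym}}(n)\le2^{(n+7)p}$.
\end{proof}

\begin{proof}[Proof of part 3]
Let $A$ be arbitrary. Suppose again that $S$ is internally stable and that $x^S$ is a Nash strategy with set of pure best replies $E$. If $E=S$, then $x^S$ is an ESS. Otherwise let $a=\min S$, let $R=S\setminus\{a\}$, and let $\bar C$ be the symmetric part of $C^a$. Let $Z$ be $\det\bar C_R$ times the Schur complement of $\bar C_R$ in $\bar C$. Then $Z$ is symmetric, it is indexed by the strategies outside $S$, and its entries are polynomials in $A$ of degree at most $n$.

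Use part 1 of Lemma \ref{lem:basic} and \eqref{eq:coords}, and minimize over the unconstrained coordinates in $R$. This shows that $x^S$ is an ESS if and only if $u\cdot Zu>0$ for all $u\in\Delta(E\setminus S)$. By Lemma \ref{lem:far}, it is enough to check this at the points $x^T$ of the partnership game $-Z$, where $T\subseteq E\setminus S$ is internally stable in that game. For each pair $(S,T)$, internal stability and the sign of the common payoff on $T$ are determined by the signs of $O(n)$ polynomials in $A$ of degree at most $n^2$. There are at most $3^n$ disjoint pairs $(S,T)$. Warren's bound with $p=n^2$ gives $\log_2P(n)=O(n^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}, Part 2}

\begin{proof}
Fix $r\ge2$. We construct many compatible families on $3r^2+9r$ strategies, no two of which lie in a common pattern.

\medskip
\emph{Step 1: The main strategies.} Let $V=\{1,\dots,r\}\times\{1,\dots,3r\}$. We call the two coordinates of $v\in V$ its \emph{class} $c(v)$ and its \emph{position} $k(v)$. Divide each class into $r$ triples, and mark one strategy in each triple. Outside any one class there are $K:=r(r-1)$ triples and $d:=3K$ strategies.

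Let $B^0$ have entry $1$ on the diagonal, $4$ between distinct members of a triple, and $0$ elsewhere. For each $j\in V$ we will choose a vector $w^j\in\R^d$, indexed by the strategies outside the class of $j$. Let $W_{jv}=w^j_v$ if $c(v)\ne c(j)$, and $W_{jv}=0$ otherwise. Set $B=B^0+\varepsilon W$, where $\varepsilon>0$ will be small.

\medskip
\emph{Step 2: The controllers.} There are four groups of controllers. Group $U_1$ has one strategy for each pair $(c,\tau)\in\{1,\dots,r\}\times\{0,1\}$. Group $U_2$ has one strategy for each position $k$. Groups $U_3$ and $U_4$ have $2r$ strategies each. This makes $9r$ controllers.

For $\mu\in U_3$ and $\nu\in U_4$, choose numbers $\xi_{\mu\nu}\in(1,2)$ that are linearly independent over $\mathbb{Q}$. Let $G$ have entry $1$ on the diagonal and $3$ between distinct members of a group. Let $G_{\mu\nu}=1-\xi_{\mu\nu}$ for $\mu\in U_3$ and $\nu\in U_4$, and let all other entries be $0$.

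Every set $T=\{(c,\tau),k,\mu,\nu\}$ with one member from each group is stable for $(G,\one)$. Its solution $z$ has $z_\mu=\xi_{\mu\nu}$ and equals $1$ on the other three members. Indeed, $Gz$ equals $1$ on $T$ and is at least $2$ elsewhere. The only nonzero off-diagonal entry of $G_T$ has absolute value less than $1$.

Write $[\,\cdot\,]$ for the indicator of a condition. Define
\[
H_{v,(c,\tau)}=1-[c(v)\ne c]\big(2+\tau[v\text{ marked}]\big),\quad H_{vk}=[k(v)\ne k],\quad H_{v\mu}=-\varepsilon,\quad H_{v\nu}=0.
\]
For the set $T$ above, put $j=(c,k)\in V$. Then $\one-Hz=q^{j,\tau}+\varepsilon\xi_{\mu\nu}\one$, where
\[
q^{j,\tau}_v=[c(v)\ne c]\big(2+\tau[v\text{ marked}]\big)-[k(v)\ne k].
\]
This equals $0$ at $j$ and $-1$ at the other strategies of class $c$. It lies in $\{1,2,3\}$ outside class $c$. Since $4r^2\ge d$, we may fix $d$ distinct pairs $(\mu,\nu)$ and call their numbers $\xi_1,\dots,\xi_d$. Let $T(j,\tau,s)$ be the set $T$ that uses the $s$-th pair.

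\medskip
\emph{Step 3: The supports.} Fix $j$, $\tau$ and $s$. Let $S$ contain one strategy from each of the $K$ triples outside the class of $j$. Let $y^0$ equal $q^{j,\tau}$ on $S$ and $0$ elsewhere. We also regard $y^0$ as a vector in $\R^d$. Suppose $w^j\cdot y^0\ne\xi_s$.

The vector $B^0y^0$ equals $q^{j,\tau}$ on $S\cup\{j\}$. It exceeds $q^{j,\tau}$ at every other strategy: outside the class of $j$ because $4>3$, and inside it because $0>-1$. Moreover, $B^0_{S\cup\{j\}}$ is the identity matrix. Let $q=q^{j,\tau}+\varepsilon\xi_s\one$, and let $S'$ be either $S$ or $S\cup\{j\}$. For small $\varepsilon$, the matrix $B_{S'}$ has positive definite symmetric part. The vector $y$ supported in $S'$ that solves $By=q$ on $S'$ is $y^0+O(\varepsilon)$. So $y$ is positive on $S$, and $By>q$ outside $S\cup\{j\}$. Only the condition at $j$ remains, and
\begin{align*}
(By)_j-q_j&=\varepsilon\,(w^j\cdot y^0-\xi_s)+O(\varepsilon^2)&&\text{if }S'=S,\\
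y_j&=\varepsilon\,(\xi_s-w^j\cdot y^0)+O(\varepsilon^2)&&\text{if }S'=S\cup\{j\}.
\end{align*}
Hence, for small $\varepsilon$, the set $S$ is stable for $(B,q)$ if $w^j\cdot y^0>\xi_s$, and $S\cup\{j\}$ is stable if $w^j\cdot y^0<\xi_s$.

Let $X_j\subset\mathbb{Z}^d$ be the set of vectors $y^0$ obtained as $\tau$ and $S$ vary. Let $\mathcal{H}_j$ be the arrangement of the hyperplanes $\{w\in\R^d:w\cdot y=\xi_s\}$, for $y\in X_j$ and $1\le s\le d$. It does not depend on $W$. Choose an open cell of $\mathcal{H}_j$ for every $j$, and choose $w^j$ in that cell. There are finitely many tuples $(j,\tau,s,S)$, so we can take $\varepsilon$ small and then $M$ large enough for all of them. By Lemma \ref{lem:control}, the resulting game has, for every tuple, the support
\[
T(j,\tau,s)\cup S\ \text{ if }w^j\cdot y^0>\xi_s,\qquad T(j,\tau,s)\cup S\cup\{j\}\ \text{ if }w^j\cdot y^0<\xi_s.
\]
Extend this family to a maximal pattern. Two different choices of cells give opposite inequalities for some tuple, and hence give nested supports. By part 2 of Lemma \ref{lem:basic}, their maximal patterns differ. So the number of maximal patterns is at least the product over $j$ of the number of cells of $\mathcal{H}_j$.

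\medskip
\emph{Step 4: Counting cells.} We first show that every nonzero $w\in\R^d$ has $w\cdot y\ne0$ for at least $3^{K-1}$ points $y\in X_j$. Take a triple on which $w$ is not identically zero. For some $\tau$, the three numbers $w_vq^{j,\tau}_v$ on this triple are not all equal. Indeed, changing $\tau$ from $0$ to $1$ adds $w_v$ to the number at the marked strategy $v$ and leaves the other two unchanged. If the three numbers were equal for both values of $\tau$, then $w$ would vanish at the marked strategy, and hence on the whole triple. For such a $\tau$, each of the $3^{K-1}$ choices in the other triples has a completion with $w\cdot y\ne0$.

So every proper subspace of $\R^d$ misses at least $3^{K-1}$ points of $X_j$. Choosing vectors one at a time, we find at least $3^{(K-1)d}$ ordered bases $(y^1,\dots,y^d)$ in $X_j$.

For each such basis, let $w^*$ solve $w^*\cdot y^s=\xi_s$ for $s=1,\dots,d$. Suppose also that $w^*\cdot y=\xi_t$ for some $y\in X_j$ and some $t$. Write $y=\sum_s\lambda_sy^s$. The $\lambda_s$ are rational, and $\xi_t=\sum_s\lambda_s\xi_s$. Linear independence over $\mathbb{Q}$ forces $y=y^t$. Therefore exactly $d$ hyperplanes of $\mathcal{H}_j$ pass through $w^*$, and $w^*$ determines the ordered basis.

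Fix a linear functional on $\R^d$ that is not constant on any line cut out by $d-1$ of the hyperplanes. Among the $2^d$ cells around $w^*$, one has $w^*$ as the unique minimizer of this functional on its closure. Different points $w^*$ give different cells. So $\mathcal{H}_j$ has at least $3^{(K-1)d}$ cells.

\medskip
\emph{Step 5: Conclusion.} Given a large $n$, take the largest $r$ with $3r^2+9r\le n$, so that $3r^2=n-O(\sqrt n)$. Fill up each game to $n$ strategies by adding strictly dominated ones. This preserves the supports in Step 3, and we now extend the families to maximal patterns on all $n$ strategies. Then
\[
\log_2P^{\max}(n)\ge3r^2\,(K-1)\,d\,\log_23=\big(9r^6-O(r^5)\big)\log_23=\frac{\log_23}{3}\,n^3-O(n^{5/2}).\qedhere
\]
\end{proof}

\end{document}
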